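# The geometric one-sided inequality in higher dimensions and a matrix Aronson–Bénilan estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-J. Kim showed that, for parabolic equations on the line, the set where a fundamental solution exceeds a bounded solution is connected, up to adding zeros of the difference. In higher dimensions he treated the heat equation and left the nonlinear problem open. We settle it for the porous medium, fast diffusion and $p$-Laplacian equations. For fast diffusion the set is convex, in every dimension and for every exponent for which fundamental solutions exist. This follows from a sharp matrix form of the Aronson–Bénilan inequality. For the other two equations the property fails in every dimension $n\ge2$. For the porous medium equation we determine which finite Betti numbers the set can have.

## 1. Known results and new results

Let $u\ge0$ solve a parabolic equation in $\mathbb R^n$, and let $\rho_{M,y}$ be the fundamental solution with initial datum $M\delta_y$. Put
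$$A=A(t;M,y)=\{x:\rho_{M,y}(x,t)>u(x,t)\}.$$
Following Kim [K], call $A$ *connectable* if some connected set $B$ satisfies $A\subset B\subset\{\rho_{M,y}(\cdot,t)\ge u(\cdot,t)\}$. The equation satisfies the *geometric one-sided inequality* **(G)** if $A$ is connectable for every bounded solution $u\ge0$, all $t,M>0$ and all $y$.

### Previous results

- The main theorem of [K] is (G) in dimension one, for zero-viscosity solutions of $u_t=\sigma(t,u,u_x,u_{xx})$. It unifies the Oleinik and Aronson–Bénilan inequalities. Its proof uses zero counting [An], which has no analogue for $n\ge2$.
- For $n\ge2$, Kim proved that $A$ is convex for the heat equation. This also follows from Hamilton's matrix inequality $D^2\log u\ge-I/(2t)$ [H]. In [K, §6], Kim raised the problem of extending the theory to degenerate parabolic equations $u_t=F(t,u,Du,D^2u)$.
- For nonlinear diffusion in $n\ge2$, the known sharp second-order estimates bound a trace. They are due to Aronson and Bénilan [AB] for $u_t=\Delta u^m$, and to Esteban and Vázquez [EV] for the $p$-Laplacian. The extensions to manifolds and to other operators in [LNVV, JL, WH] are also scalar inequalities.

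To my knowledge, neither (G) nor a sharp bound of this kind on the full Hessian was known for any of these nonlinear equations when $n\ge2$.

### New results

The exponent ranges below are those in which the Barenblatt fundamental solutions exist.

**Theorem 1 (classification).** *Let $n\ge2$.*

*(a) The equation $u_t=\Delta u^m$, $m>(n-2)/n$, satisfies (G) if and only if $m\le1$. In that case every set $A$ is convex.*

*(b) The equation $u_t=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $p>2n/(n+1)$, satisfies (G) if and only if $p=2$.*

Thus Kim's theorem does not extend to all parabolic equations in higher dimensions, but it does extend to fast diffusion. The positive part comes from the next theorem, which is our main result. Throughout, $\beta=2+n(m-1)>0$.

**Theorem 2 (matrix Aronson–Bénilan inequality).** *Let $n\ge1$ and $(n-2)_+/n<m<1$. Let $u$ be a positive smooth solution of $u_t=\Delta u^m$ on $\mathbb R^n\times(0,T)$, and let $P=\frac m{1-m}u^{m-1}$. Nothing is assumed at $t=0$ or at spatial infinity. Then the following hold.*

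*(i) We have*
$$D^2P\le\frac{I}{\beta t}.\tag{1}$$

*(ii) Every set $A(t;M,y)$ is convex.*

*(iii) For each $(x_0,t)$ there is exactly one pair $(M,y)$ such that $\rho_{M,y}(\cdot,t)\le u(\cdot,t)$ on $\mathbb R^n$ with equality at $x_0$. In particular, $u(\cdot,t)$ is an upper envelope of fundamental solutions.*

*(iv) Suppose that $\int u(\cdot,t)\le M$ or $\sup u(\cdot,t)\le\sup\rho_{M,0}(\cdot,t)$. If $u(x,t)=\rho_{M,0}(z,t)$, then $|\nabla u(x,t)|\le|\nabla\rho_{M,0}(z,t)|$.*

*(v) If $1/(\beta t_0)$ is an eigenvalue of $D^2P(x_0,t_0)$ at one point $(x_0,t_0)$, then $u$ coincides with some $\rho_{M,y}$ on $\mathbb R^n\times(0,t_0]$.*

In this range of $m$, the solution with any nonzero datum $0\le u_0\in L^1_{\rm loc}$ is positive and smooth for $t>0$ [AB, HP, CV]. So Theorem 2 covers all such data.

The trace of (1) is the Aronson–Bénilan inequality. Fundamental solutions give equality in (1), and the formal limit $m\to1$ is Hamilton's inequality. Part (iv) extends Kim's principle that the fundamental solution is the steepest. Proposition 6 shows that (1) is *equivalent* to the convexity of all the sets $A$.

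**Theorem 3 (porous medium equation).** *Let $n\ge2$ and $m>1$, and consider $u_t=\Delta u^m$.*

*(a) For every bounded solution $u\ge0$, the set $\mathbb R^n\setminus A$ is connected. Hence $H_{n-1}(A)=0$.*

*(b) Let $\Omega\subset\mathbb R^{n-1}$ be any nonempty bounded open set with smooth boundary. There are a solution with continuous compactly supported datum $u_0\ge0$ and a mass $M$ such that $A(1;M,0)$ is diffeomorphic to $\Omega\times\mathbb R$. If $\Omega$ is disconnected, this set is not connectable.*

Take for $\Omega$ a thickened wedge of spheres together with some disjoint balls. Then all Betti numbers $b_0\ge1$ and $b_1,\dots,b_{n-2}\ge0$ occur, whereas $b_{n-1}$ always vanishes.

## 2. Fast diffusion: proof of Theorem 2

Put $a=1-m\in(0,1)$, so that $\beta=2-na$. Put $\mu(t)=1/(\beta t)$, so that $\mu'=-\beta\mu^2$. For any positive smooth $u$, the pressure $P=\frac ma u^{-a}$ satisfies
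$$P_t-aP\Delta P+|\nabla P|^2=-mu^{m-2}(u_t-\Delta u^m).\tag{2}$$
For a solution, therefore,
$$P_t=aP\Delta P-|\nabla P|^2.\tag{3}$$

The pressure of $\rho_{M,y}$ is
$$Q_{M,y}=\tfrac12\mu(t)|x-y|^2+h\,t^{na/\beta},\qquad h=c_{n,m}M^{-2a/\beta}.\tag{4}$$
At a fixed time, these are exactly the quadratic polynomials with Hessian $\mu I$ and positive minimum. Also $A=\{P>Q_{M,y}\}$.

Define
$$\lambda=\lambda_{\max}(D^2P),\qquad S=n\lambda-\Delta P\ge0,\qquad g=\frac{|\nabla P|^2}{2P}.$$
Differentiating (3) twice in a direction $e$ produces the third-order term $2aP_e\Delta P_e$, which has no sign. We show that it can be absorbed wherever $\lambda\ge g$. We then apply the maximum principle to $\max(\lambda,g)$.

### 2.1. Two differential inequalities

**Lemma 4.** *Let $\Psi$ be smooth. Suppose that $\lambda\le\Psi$ near $(x_0,t_0)$ for $t\le t_0$, with equality at $(x_0,t_0)$. Then at that point*
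$$\Psi_t\le aP\Delta\Psi+2|\nabla P||\nabla\Psi|-\beta\lambda^2-a(\lambda-g)S.\tag{5}$$

*Proof.* The matrix $N=\Psi I-D^2P$ is nonnegative near $(x_0,t_0)$ for $t\le t_0$. At $(x_0,t_0)$ it has trace $S$ and a unit null vector $e$.

As in Andrews' refinement of the tensor maximum principle [A], we test $N$ on a nonconstant vector field. For a constant $s$, let
$$\xi(x)=e+s(x-x_0),\qquad f=\langle N\xi,\xi\rangle\ge0.$$
Since $f(x_0,t_0)=0$, we have $f_t\le0$, $\nabla f=0$ and $\Delta f\ge0$ at this point. Using $Ne=0$ and $\operatorname{div}N=\nabla\Psi-\nabla\Delta P$, these become
$$\Psi_t\le\partial_tP_{ee},\qquad\nabla\Psi=\nabla P_{ee},$$
$$\Delta\Psi-\Delta P_{ee}+4s(\Psi_e-\Delta P_e)+2s^2S\ge0.$$
Choose $s=P_e/(2P)$, evaluated at $(x_0,t_0)$, and multiply the last inequality by $aP$. Since $P_e^2/(2P)\le g$,
$$aP\Delta P_{ee}+2aP_e\Delta P_e\le aP\Delta\Psi+2aP_e\Psi_e+agS.\tag{6}$$

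Differentiating (3) twice gives
$$\partial_tP_{ee}=aP\Delta P_{ee}+2aP_e\Delta P_e+aP_{ee}\Delta P-2\nabla P\cdot\nabla P_{ee}-2|\nabla P_e|^2.$$
At $(x_0,t_0)$ we have $\nabla P_e=\lambda e$ and $\Delta P=n\lambda-S$. With (6), this yields
$$\Psi_t\le aP\Delta\Psi-2(\nabla P-aP_ee)\cdot\nabla\Psi-(2-na)\lambda^2-a(\lambda-g)S.$$
Finally, $|\nabla P-aP_ee|\le|\nabla P|$ because $0<a<1$. ∎

Next we derive the equation for $g$. Let $L=\partial_t-aP\Delta+2\nabla P\cdot\nabla$. From (3),
$$LP=2gP,\qquad L\big(\tfrac12|\nabla P|^2\big)=2agP\Delta P-aP|D^2P|^2.$$
Since $\frac12|\nabla P|^2=gP$ and $L(gP)=PLg+gLP-2aP\nabla P\cdot\nabla g$, we obtain
$$g_t=aP\Delta g-2m\nabla P\cdot\nabla g-a|D^2P-gI|^2-\beta g^2.\tag{7}$$
The resulting bound $g\le\mu$ is known: it follows by combining [AB] with the Bénilan–Crandall inequality [BC]. The argument below reproves it.

### 2.2. Growth at infinity

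Bounds of the following kind go back to [HP]. We include a short proof.

**Lemma 5.** *If $0<\tau<T'<T$, then $P\le C(1+|x|^2)$ on $\mathbb R^n\times[\tau,T']$ for some $C$.*

*Proof.* Let $\tau_0=\tau/2$, $\bar P=K|x|^2/(t-\tau_0)$ and $\underline u=(a\bar P/m)^{-1/a}$. The function $\underline u$ is continuous on $D=\{|x|\ge1\}\times[\tau_0,T']$. It vanishes at $t=\tau_0$ and tends to $0$ uniformly as $|x|\to\infty$. We compute
$$\bar P_t-a\bar P\Delta\bar P+|\nabla\bar P|^2=\frac{K(2\beta K-1)|x|^2}{(t-\tau_0)^2}.\tag{8}$$
Choose $K>1/(2\beta)$ so large that $\underline u<u$ on $\{|x|=1\}\times[\tau_0,T']$. By (2) and (8), $0<\underline u_t<\Delta\underline u^m$ for $t>\tau_0$.

Suppose that $\underline u^m-u^m$ is positive somewhere in $D$. Then it attains a positive maximum at a point with $|x|>1$ and $t>\tau_0$. At that point
$$0<\underline u_t<\Delta\underline u^m\le\Delta u^m=u_t,\qquad \underline u^{m-1}<u^{m-1}.$$
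Hence $\partial_t(\underline u^m-u^m)<0$ there, which is impossible at such a maximum. So $P\le\bar P$ in $D$, and the lemma follows. ∎

### 2.3. Proof of (i)

Fix $0<\tau<T'<T$ and $\delta\in(0,1)$. For $\varepsilon\in(0,1)$ let
$$\zeta=1-\varepsilon\log(1+|x|^2),\qquad B=\{\zeta>0\}.$$
The set $B$ is a ball, and $0<\zeta\le1$ in $B$. On $B\times(\tau,T']$ define
$$\Psi=\mu_\tau+\delta\zeta^{-2},\qquad\mu_\tau(t)=\mu(t-\tau).$$
By Lemma 5, $P|\nabla\zeta|^2\le C\varepsilon^2$ and $P|\Delta\zeta|\le C\varepsilon$. Here and below $C$ is independent of $\varepsilon$ and $\delta$. Therefore
$$P\Delta\Psi\le C\varepsilon\delta\zeta^{-4},\qquad\sqrt P\,|\nabla\Psi|\le C\varepsilon\delta\zeta^{-3}.\tag{9}$$

We claim that $Z=\max(\lambda,g)$ satisfies $Z<\Psi$ when $\varepsilon$ is small. The function $Z$ is continuous on $\bar B\times[\tau,T']$, and $\Psi\to\infty$ at the parabolic boundary. If the claim fails, there is a first time $t_0>\tau$ and a point $x_0\in B$ at which $Z=\Psi$.

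If $Z=\lambda$ there, then $\lambda\ge g$ and we apply Lemma 4. If $Z=g$ there, we apply (7). In both cases
$$\Psi_t\le aP\Delta\Psi+2|\nabla P||\nabla\Psi|-\beta\Psi^2\quad\text{at }(x_0,t_0).$$
At this point we also have
$$\Psi_t=-\beta\mu_\tau^2,\qquad \Psi^2-\mu_\tau^2\ge\delta\zeta^{-2}\Psi,\qquad|\nabla P|=\sqrt{2gP}\le\sqrt{2\Psi P}.$$
Insert (9), divide by $\delta\zeta^{-2}$, and use $\zeta^{-2}\le\Psi/\delta$. This gives
$$\beta\Psi\le C\varepsilon\big(\zeta^{-2}+\zeta^{-1}\sqrt\Psi\big)\le C\varepsilon\big(\delta^{-1}+\delta^{-1/2}\big)\Psi.$$
This is false for small $\varepsilon$, which proves the claim.

Now let $\varepsilon\to0$, then $\delta\to0$, then $\tau\to0$. Since $T'$ is arbitrary, $\max(\lambda,g)\le\mu$ everywhere. This proves (1).

### 2.4. Proof of (ii)–(iv)

Fix $t$. By (1) and (4), $P-Q_{M,y}$ is concave. Hence $A=\{P-Q_{M,y}>0\}$ is convex, which is (ii).

The only quadratic with Hessian $\mu I$ that can touch $P$ at $x_0$ is
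$$Q^{x_0}(x)=P(x_0)+\nabla P(x_0)\cdot(x-x_0)+\tfrac\mu2|x-x_0|^2.$$
Its minimum is
$$\min Q^{x_0}=P(x_0)\big(1-g(x_0)/\mu\big).\tag{10}$$
By (1), $Q^{x_0}\ge P>0$ everywhere. So this minimum is positive and $Q^{x_0}$ has the form (4). This proves (iii). It also shows that
$$g<\mu\quad\text{everywhere}.\tag{11}$$

For (iv), let $\rho_{M',y}$ touch $u$ from below at $x$. Either hypothesis gives $M'\le M$, so $\min Q_{M',y}\ge\min Q_{M,0}$. Since $P(x)=Q_{M,0}(z)$,
$$|\nabla P(x)|^2=2\mu\big(P(x)-\min Q_{M',y}\big)\le2\mu\big(Q_{M,0}(z)-\min Q_{M,0}\big)=|\nabla Q_{M,0}(z)|^2.$$
The two densities are equal at these points, so the chain rule gives (iv).

### 2.5. Proof of (v)

Let $w=\mu-\lambda\ge0$. If a smooth function $\chi$ touches $w$ from below, then Lemma 4 applies to $\Psi=\mu-\chi$. Hence, in the viscosity sense,
$$w_t-aP\Delta w+2|\nabla P||\nabla w|+\big[\beta(\mu+\lambda)+aS\big]w\ \ge\ a(\mu-g)S\ \ge\ 0.\tag{12}$$
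The operator is locally uniformly parabolic and has continuous coefficients. By the strong maximum principle (see [D] for its viscosity form), a nonnegative supersolution that vanishes at $(x_0,t_0)$ vanishes on $\mathbb R^n\times(0,t_0]$.

So $w=0$ on this set. By (12) and (11), $S=0$ there, that is, $D^2P=\mu I$. Write $P=\frac\mu2|x-y(t)|^2+c(t)$ with $c>0$. Substitution in (3) gives $y'=0$ and $c'=na\mu c$. Thus $P$ has the form (4). This completes the proof of Theorem 2. ∎

### 2.6. A converse

In one dimension, Kim showed that connectability of all the sets $A$ is equivalent to the Aronson–Bénilan inequality [K, §5]. In higher dimensions the correct counterpart is the matrix inequality.

**Proposition 6.** *Fix $t>0$, and let $u\in C^2(\mathbb R^n)$ be any positive function, with pressure $P$. Then all the sets $\{\rho_{M,y}(\cdot,t)>u\}$ are convex if and only if $D^2P\le\mu(t)I$.*

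*Proof.* Sufficiency was shown in §2.4. For necessity, consider the open set $G=\{g<\mu\}$.

The set $G$ is nonempty. Indeed, at a minimum point of $\sqrt P+\eta|x|^2$ we have $g=2|\nabla\sqrt P|^2\le8\eta\sqrt{P(0)}$, and $\eta>0$ is arbitrary.

We show that $P\le Q^{x_0}$ whenever $x_0\in G$. Suppose instead that $P(x_1)>Q^{x_0}(x_1)$. Take an affine function $\ell$ with $\ell(x_0)=0$ and $\ell(x_1)=1$. By (10), $Q^{x_0}+\eta\ell$ has the form (4) for small $\eta>0$. For small $\eta$, the set $\{P>Q^{x_0}+\eta\ell\}$ contains $x_1$. It also contains $x_0-s(x_1-x_0)$ for small $s>0$, but it does not contain $x_0$. This contradicts convexity.

By continuity, $Q^{x_0}\ge P>0$ for all $x_0\in\bar G$. By (10), $G$ is therefore closed, so $G=\mathbb R^n$. Thus $P\le Q^{x_0}$ for every $x_0$, which gives $D^2P\le\mu I$. ∎

## 3. The porous medium equation: proof of Theorem 3

Let $\alpha=m-1>0$. The pressure is now $v=\frac m\alpha u^\alpha$. Where it is positive, it satisfies
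$$\mathcal N[v]:=v_t-\alpha v\Delta v-|\nabla v|^2=0.$$
The pressure of $\rho_{M,y}$ is $Q_+$, where
$$Q=ht^{-n\alpha/\beta}-\frac{|x-y|^2}{2\beta t}$$
and $h$ ranges over $(0,\infty)$ as $M$ does. Since $v\ge0$, we have $A=\{v-Q<0\}$, and this set is bounded.

We use the standard theory of bounded nonnegative weak solutions [V]: existence, uniqueness, comparison, continuity, and interior derivative estimates where the solution lies between positive constants.

### 3.1. Proof of (a)

The Aronson–Bénilan inequality [AB] states that $\Delta v\ge-n/(\beta t)$ in distributions. So $v-Q$ is continuous and subharmonic at each time $t>0$.

Suppose that the closed set $\mathbb R^n\setminus A$ has a bounded component. A compact component of a closed subset of $\mathbb R^n$ has a bounded open neighbourhood $O$ whose boundary misses that closed set. Then $v-Q<0$ on $\partial O$, and hence in $O$, a contradiction.

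Thus all components of $\mathbb R^n\setminus A$ are unbounded. Since $A$ is bounded and $n\ge2$, there is only one. Alexander duality gives $H_{n-1}(A)=0$.

### 3.2. Proof of (b)

The idea is that an *older* Barenblatt solution in $n-1$ variables agrees exactly with $\rho_{M,0}(\cdot,1)$ on a hyperplane. Because it is older, its initial datum is bounded and can be perturbed.

We use the following standard fact.

> **(S)** Let $f$ be smooth on a closed ball and positive on its boundary, with $0$ as a regular value. Then the same holds for every smooth $\tilde f$ sufficiently $C^1$-close to $f$. Moreover, $\{\tilde f\le0\}$ and $\{f\le0\}$ are diffeomorphic manifolds with boundary.

Write $d=n-1$ and $x=(x',x_n)$. In Steps 1–3, balls are in $\mathbb R^d$. After scaling, assume $\bar\Omega\subset B_{1/2}$. By (S) and polynomial approximation, there is a polynomial $\phi_1$ with these properties:

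- $\phi_1>0$ on $\bar B_2\setminus B_{1/2}$;
- $0$ is a regular value of $\phi_1$ on $\bar B_2$;
- $\{\phi_1\le0\}\cap B_2$ is diffeomorphic to $\bar\Omega$.

**Step 1: the linearized problem.** Let $\beta'=2+d\alpha<\beta$, and define $\tau>0$ by $\beta'(1+\tau)=\beta$. Put
$$V(x',t)=h'(t+\tau)^{-d\alpha/\beta'}-\frac{|x'|^2}{2\beta'(t+\tau)},$$
with $h'$ chosen so that $V(x',1)=(1-|x'|^2)/(2\beta)$. Then $\mathcal N[V]=0$ on $\mathbb R^d\times[0,1]$. For these times, $\{V(\cdot,t)\ge0\}$ is a ball of positive radius at most $1$.

The linearized equation is
$$\phi_t=\alpha V\Delta\phi+2\nabla V\cdot\nabla\phi+\alpha\phi\Delta V.$$
Since $V$ is quadratic, the right side preserves the polynomials in $x'$ of degree at most $\deg\phi_1$. This invariance is familiar from the spectral theory of the Barenblatt solution [Se]. On that finite-dimensional space the equation is a linear ODE. It therefore has a polynomial solution $\phi$ on $[0,1]$ with *final* value $\phi(\cdot,1)=\phi_1$.

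**Step 2: barriers.** Choose $K$ larger than the supremum of $\big|\alpha\phi\Delta\phi+|\nabla\phi|^2\big|$ on $\bar B_2\times[0,1]$, and put
$$W^\pm=V+\varepsilon\phi\pm K\varepsilon^2t.$$
Then
$$\mathcal N[W^\pm]=\pm K\varepsilon^2\big(1-\alpha t\Delta(V+\varepsilon\phi)\big)-\varepsilon^2\big(\alpha\phi\Delta\phi+|\nabla\phi|^2\big).$$
For small $\varepsilon>0$, the following hold on $\bar B_2\times[0,1]$:

- $\Delta(V+\varepsilon\phi)<0$, so that $\mathcal N[W^-]<0<\mathcal N[W^+]$;
- $W^\pm<0$ for $|x'|\ge3/2$;
- $\nabla W^\pm\ne0$ on $\{W^\pm=0\}$.

Define $U^\pm=\big(\frac\alpha m(W^\pm)_+\big)^{1/\alpha}$ in $B_2$, and $U^\pm=0$ outside $B_2$. Both $U^\pm$ and $\nabla(U^\pm)^m=U^\pm\nabla W^\pm$ vanish continuously on the smooth interface $\{W^\pm=0\}$. Hence $U^+$ is a weak supersolution and $U^-$ is a weak subsolution of the porous medium equation in $\mathbb R^d$.

They have the same continuous, compactly supported initial datum. Let $U$ be the solution with this datum, and let $v$ be its pressure. By comparison,
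$$(W^-)_+\le v\le(W^+)_+\quad\text{on }\bar B_2\times[0,1].\tag{13}$$

**Step 3: the profile at time 1.** Let $\psi=\big(v(\cdot,1)-V(\cdot,1)\big)/\varepsilon$. By (13), $\psi\ge\phi_1-K\varepsilon>0$ on $\bar B_2\setminus B_{1/2}$ for small $\varepsilon$. Outside $B_2$ we have $V<0$, so $\psi>0$ there as well.

Fix $t_1<1$ such that $V>0$ on $\bar B_{3/4}\times[t_1,1]$. By (13), $v$ lies between positive constants on this cylinder, uniformly for small $\varepsilon$. Interior estimates then bound $v(\cdot,1)$ in $C^3(\bar B_{2/3})$, uniformly in $\varepsilon$.

Thus $E=v(\cdot,1)-V(\cdot,1)-\varepsilon\phi_1$ is $O(\varepsilon^2)$ in $C^0(\bar B_{2/3})$ and $O(1)$ in $C^3(\bar B_{2/3})$. By interpolation,
$$\|E\|_{C^1}\le C\|E\|_{C^0}^{2/3}\|E\|_{C^3}^{1/3}=O(\varepsilon^{4/3}).$$
So $\psi\to\phi_1$ in $C^1(\bar B_{2/3})$. By (S), for small $\varepsilon$ the function $\psi$ has $0$ as a regular value, and $\{\psi<0\}$ is diffeomorphic to $\Omega$.

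**Step 4: passage to $\mathbb R^n$.** Choose $M$ so that $Q(x,1)=(1-|x|^2)/(2\beta)$. Regard $U$ as a solution in $\mathbb R^n$ independent of $x_n$. At time $1$,
$$f:=v-Q=\varepsilon\psi(x')+\frac{x_n^2}{2\beta}.$$
Let $\mathcal B$ be the open ball in $\mathbb R^n$ of radius $2/3$ about the origin. Fix $\varepsilon$ so small that $\{f\le0\}\subset\mathcal B$. The value $0$ is regular for $f$. The set
$$\{f<0\}=\{x_n^2<-2\beta\varepsilon\psi(x')\}$$
is diffeomorphic to $\Omega\times\mathbb R$.

It remains to truncate the datum. Let $u^R$ be the solution with datum $U(x',0)\min\{1,(R-|x_n|)_+\}$, and let $v^R$ be its pressure. By comparison and uniqueness, $u^R\uparrow U$ as $R\to\infty$. The convergence is locally uniform by Dini's theorem. By interior estimates it also holds in $C^1(\bar{\mathcal B})$ at $t=1$.

For large $R$ we therefore have, at $t=1$, that $v^R>0$ on $\bar{\mathcal B}$ and $v^R-Q>0$ outside $\mathcal B$. (For $|x|>1$ the latter holds because $Q<0$.) By (S), the set $A=\{v^R-Q<0\}$ is diffeomorphic to $\Omega\times\mathbb R$. Its closure $\bar A=\{v^R-Q\le0\}$ is a compact manifold with boundary, with as many components as $\Omega$.

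Finally, at $t=1$ the set $\{\rho_{M,0}\ge u^R\}$ is the disjoint union of the closed sets $\bar A$ and $\{u^R=0\}$. If $\Omega$ is disconnected, no connected subset of it contains $A$. ∎

**Proof of Theorem 1(a).** For $m<1$, apply Theorem 2; the case $u\equiv0$ is trivial. The case $m=1$ is [K, §6], where $u/\rho_{M,y}$ is shown to be convex in $x$. For $m>1$, apply Theorem 3(b) with $\Omega$ disconnected. ∎

## 4. The $p$-Laplacian: proof of Theorem 1(b)

The case $p=2$ is the heat equation, so let $p\ne2$. Solutions are continuous weak solutions, and they obey the comparison principle on bounded cylinders [DB]. Put
$$q=\frac p{p-1},\qquad\gamma=\frac{p-2}{p-1},\qquad\nu_d=d(p-2)+p.$$
At a fixed time $t$, the Barenblatt solution in $\mathbb R^d$ centred at $0$ is given by
$$\rho^\gamma=\big(b-\kappa_d(t)|x|^q\big)_+,\qquad\kappa_d(t)=\frac{p-2}p(\nu_dt)^{-1/(p-1)}.\tag{14}$$
Here $b$ ranges over $(0,\infty)$ as the mass does.

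In each case we find a bounded solution $u\ge0$, a fundamental solution $\rho$ and a time at which
$$u>\rho\ \text{ on }\{x_1=0\},\qquad u<\rho\ \text{ at }\pm se_1\ \text{ for some }s>0.\tag{15}$$
Any connected set containing $\pm se_1$ meets $\{x_1=0\}$. So (15) shows that $A$ is not connectable.

### 4.1. The case $p>2$

Here $\nu_1<\nu_n$, so we can choose $\tau>0$ with $\nu_1(1+\tau)<\nu_n$. Then $k_1:=\kappa_1(1+\tau)$ is larger than $k_n:=\kappa_n(1)$.

Let $u(x,t)$ be a one-dimensional Barenblatt solution evaluated at $(x_1,t+\tau)$. It is bounded. Choose the two masses so that, at $t=1$,
$$u^\gamma=(1-k_1|x_1|^q)_+,\qquad\rho^\gamma=(b-k_n|x|^q)_+,\qquad k_n/k_1<b<1.$$
Then (15) holds with $s=k_1^{-1/q}$.

### 4.2. The case $p<2$

Now $q>2$, and $\rho$ is flat to order $q$ at its maximum. We construct a solution with a saddle point of lower order.

**A barrier.** We use the homogeneous $p$-harmonic functions in plane sectors found by Krol' [Kr] and Aronsson [Ar], and recall their construction.

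Let $k>1$ and $\ell^2=k(k+q-2)$. In polar coordinates let $\psi=r^kf(\theta)$ with $f>0$, and put $z=-f'/f$. A direct computation shows that $\operatorname{div}(|\nabla\psi|^{p-2}\nabla\psi)=0$ is equivalent to
$$z'\,\frac{k^2+(p-1)z^2}{k^2+z^2}=(p-1)(z^2+\ell^2).$$
Equivalently,
$$\frac{d\theta}{dz}=\frac k{k^2+z^2}-\frac{k-1}{\ell^2+z^2}>0.$$
With $z(0)=0$, the function $z$ maps $(-\theta_k,\theta_k)$ onto $\mathbb R$, where
$$\theta_k=\frac\pi2\Big(1-\frac{k-1}\ell\Big).$$
Set $f(\theta)=\exp\big(-\int_0^\theta z\big)$. Then $0<f\le1=f(0)$. Since $d\theta/dz\sim z^{-2}$ at infinity, $f\to0$ as $\theta\to\pm\theta_k$.

At $k=q$ we find
$$\theta_q=\frac\pi2\Big(1-\frac1{\sqrt{2p}}\Big)<\frac\pi4,$$
because $p<2$. Fix $k\in(2,q)$ so close to $q$ that $\theta_k<\pi/4$.

**The solution.** Let $w(x_1,x_2,t)$ be the $2\pi$-periodic solution with datum
$$w_0=\cos x_2-\cos x_1=2\sin\frac{x_1+x_2}2\,\sin\frac{x_1-x_2}2.$$
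It is the $L^2$ gradient flow of $\frac1p\int|\nabla w|^p$ on the torus. This flow preserves order and commutes with translations and with the addition of constants. Hence $|w|\le2$, and $w$ is Lipschitz in $x$ uniformly in $t$. Since $w$ is continuous in $t$ with values in $L^2$, it is continuous for $t\ge0$.

By uniqueness, $w$ is even in each variable and changes sign when $x_1$ and $x_2$ are exchanged. So it vanishes on the boundary of the square $D=\{|x_2|<x_1<2\pi-|x_2|\}$. Since $w_0>0$ in $D$, comparison gives $w\ge0$ in $D$. By periodicity and symmetry,
$$w(0,x_2,t)=-w(x_2,0,t)\le0\quad\text{for all }x_2\text{ and }t.\tag{16}$$

Let $\Sigma=\{0<r<1,\ |\theta|<\theta_k\}\subset D$. We compare $w$ with a multiple of $\psi$ on the parabolic boundary of $\Sigma\times(0,t_0)$.

- At $t=0$ we have $w_0\ge c_0r^2\ge c_0\psi$ in $\Sigma$, for some $c_0>0$.
- On the two straight sides, $w\ge0=\psi$.
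- The closed circular arc is a compact subset of $D$. For small $t_0>0$, $w$ therefore has a positive lower bound on it for $0\le t\le t_0$.

By comparison, $w\ge c\psi$ on $\Sigma\times[0,t_0]$ for some $c>0$. In particular,
$$w(\pm s,0,t_0)\ge cs^k\qquad(0<s<1).\tag{17}$$

Now $u(x,t)=3-w(x_1,x_2,t)$ is a solution in $\mathbb R^n$ with $1\le u\le5$. Choose $M$ so that $\rho=\rho_{M,0}$ satisfies $\rho(0,t_0)=3$. By (14), (17) and $k<q$, for small $s>0$ we have
$$\rho(\pm se_1,t_0)\ge3-Cs^q>3-cs^k\ge u(\pm se_1,t_0).$$
Fix such an $s$ and decrease $M$ slightly. The inequality $\rho>u$ at $\pm se_1$ persists, and now $\rho(\cdot,t_0)<3$ everywhere. By (16), $u\ge3$ on $\{x_1=0\}$. This is (15), and Theorem 1 is proved. ∎
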